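\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\dd}{\;\mathrm d}

\begin{document}

\title{A short proof of the classification of separably integrable symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
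Let $K\subset\R^d$ be an infinitely smooth origin-symmetric convex body. For a $k$-dimensional subspace $H$, $1\leq k<d$, let $V_{K,H}(t)$ be the volume of the part of $K$ lying within distance $t$ of $H^\perp$. Yaskin and Zawalski proved that if, for small $t$, this function is a finite sum of products $a_i(H)b_i(t)$, then $K$ is an ellipsoid, which must be a Euclidean ball when $d-k$ is odd. We give a short proof of their theorem, based on integration by parts and spherical harmonics. It uses neither the Fourier transform nor the theory of field extensions and valuations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a lemma of Newton \cite[Book~I, Lemma~XXVIII]{Newton}, the area that a line cuts off from a smooth oval is never an algebraic function of the line. Ellipsoids in odd dimensions behave in the opposite way, and Arnold \cite[1987-14, 1988-13, 1990-27]{Arnold} asked whether they are the only smooth bodies that do. Vassiliev \cite{Vassiliev} ruled out all even dimensions, and a recent preprint of Shan \cite{Shan} answers the question for smooth convex bodies in odd dimensions. The latter work proceeds by reduction to the following property, first studied by Agranovsky \cite{Agr1}.

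\begin{definition}[{cf. \cite[Definition~1.1]{KMY}}]
A convex body $K\subset\R^d$ is \emph{polynomially integrable} if, for every $\boldsymbol\xi\in\Sph$, the function $t\mapsto\mathcal H^{d-1}(K\cap(\boldsymbol\xi^\perp+t\boldsymbol\xi))$ agrees on its support with a polynomial of degree bounded independently of $\boldsymbol\xi$.
\end{definition}

There are no smooth bodies of this kind in even dimensions \cite[Theorem~2]{Agr1}. The odd dimensions were settled by Koldobsky, Merkurjev, and Yaskin:

\begin{theorem}[{\cite[Theorem~3.7]{KMY}}]
Ellipsoids are the only infinitely smooth polynomially integrable convex bodies in a space of odd dimension.
\end{theorem}

Yaskin and Zawalski \cite{YZ} then discovered that, for symmetric bodies, polynomials of bounded degree may be replaced by an arbitrary finite-dimensional space of functions of $t$. Their theorem is the subject of this note. A wider account of the area can be found in the survey \cite{Survey}.

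\section{Statement of the result}

Fix $1\leq k<d$ and write $\Gr(k,\R^d)$ for the Grassmannian of $k$-dimensional linear subspaces of $\R^d$.

\begin{definition}[{\cite[\S 2]{YZ}}]
The \emph{$k$-dimensional isotropic volume function} of a convex body $K\subset\R^d$ is
$$V_{K,H}(t):=\mathcal H^d(\{\bx\in K:\dist(\bx,H^\perp)\leq t\}),\quad H\in\Gr(k,\R^d),\ t\geq 0.$$
We say that $K$ is \emph{locally $k$-separably integrable} if there are $\varepsilon>0$ and real-valued functions $a_i,b_i$ such that
\begin{equation}\label{eq:sep}
V_{K,H}(t)=\sum_{i=1}^na_i(H)b_i(t)\quad\text{for all }H\in\Gr(k,\R^d),\ 0\leq t\leq\varepsilon.
\end{equation}
\end{definition}

\begin{remark}
In \cite{YZ} the identity is required on an open neighborhood of $\Gr(k,\R^d)\times\{0\}$, which amounts to the same thing because the Grassmannian is compact. We assume no regularity of $a_i$ or $b_i$.
\end{remark}

We are going to reprove the main result of \cite{YZ}:

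\begin{theorem}[Yaskin and Zawalski]\label{thm:main}
Suppose that an origin-symmetric convex body $K\subset\R^d$ with infinitely smooth boundary is locally $k$-separably integrable. Then $K$ is an ellipsoid if $d-k$ is even, and a Euclidean ball if $d-k$ is odd.
\end{theorem}

The original proof uses the Fourier transform of distributions to obtain an infinite system of algebraic equations for the norm of $K$, solves this system by valuation theory, and finally discards the spurious solutions. In the proof below no such system appears. We show by integration by parts that the functions $\Delta^s\|\cdot\|_K^{2s-d+k}$ span a finite-dimensional space, and then we separate the two parities at once. If $d-k$ is even, these functions are orthogonal to more and more spherical harmonics as $s$ grows, so they are eventually zero. If $d-k$ is odd, $\Delta^s$ can be cancelled from the linear relations among them, and letting $s\to\infty$ shows that the gradient of the norm has constant length.

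Several ingredients come from earlier work. The passage to the limit in the odd case is due to Yaskin and Zawalski \cite[\S 4.1]{YZ}. The parity obstruction and the last step of the even case go back to \cite[Proposition~3.1 and Lemma~3.4]{KMY}. Agranovsky \cite[\S 3.2]{Agr2} used the orthogonality of high Taylor coefficients of the cut-off volume to spherical harmonics of low degree, and Yaskin \cite{Yaskin} used spherical harmonics in place of the Fourier transform in a related problem. Finally, the computation in Proposition~\ref{prop:finite} is a real-variable counterpart of Koldobsky's formula \cite[Theorem~3.26]{Koldobsky}, on which \cite{YZ} is based. None of these results is assumed here. We rely only on the classical facts recalled in the next section.

\section{Definitions and basic concepts}

\begin{notation}
From now on, $m:=d-k\geq 1$. We write $|\cdot|$ for the Euclidean norm, $\Delta$ for the Euclidean Laplace operator and $\langle\cdot,\cdot\rangle$ for the inner product of $L_2(\Sph)$.
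\end{notation}

\subsection{Homogeneous functions}

For $p\in\mathbb Z$, let $\mathcal E_p$ be the space of even functions $f\in C^\infty(\R^d\setminus\{\boldsymbol 0\})$ satisfying $f(r\bx)=r^pf(\bx)$ for all $r>0$. Such a function is determined by its restriction to $\Sph$, and $\Delta$ maps $\mathcal E_p$ into $\mathcal E_{p-2}$. If $K$ is an origin-symmetric convex body with infinitely smooth boundary, then its \emph{Minkowski functional} $\|\bx\|_K:=\min\{r\geq 0:\bx\in rK\}$ is a positive element of $\mathcal E_1$.

\subsection{Spherical harmonics}

Our reference is \cite[Chapter~3]{Groemer}. A \emph{spherical harmonic} of degree $\ell$ is a homogeneous harmonic polynomial of degree $\ell$, regarded as a function on $\Sph$. The space $L_2(\Sph)$ is the orthogonal sum of the spaces of spherical harmonics of degrees $\ell=0,1,2,\ldots$, and only even degrees occur in the expansion of an even function.

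The spherical Laplacian $\Delta_{\mathbb S}$ is symmetric and multiplies a spherical harmonic $Y$ of degree $\ell$ by $-\ell(\ell+d-2)$. For $f\in\mathcal E_p$, polar coordinates give $\Delta f=\Delta_{\mathbb S}f+p(p+d-2)f$ on $\Sph$, and therefore
\begin{equation}\label{eq:green}
\langle\Delta f,Y\rangle=(p-\ell)(p+\ell+d-2)\langle f,Y\rangle.
\end{equation}

\subsection{Spherical Radon transform}

For a continuous function $f$ on $\Sph$ put
$$Rf(H):=\int_{\Sph\cap H^\perp}f(\bt)\dd\bt,\quad H\in\Gr(k,\R^d).$$
When $m=1$, the integral is a sum over two antipodal points. We need the uniqueness theorem of Minkowski and Funk:

\begin{theorem}[{cf. \cite[Corollary~3.10]{Koldobsky}}]\label{thm:funk}
If $f$ is an even continuous function on $\Sph$ and $Rf=0$, then $f=0$.
\end{theorem}

\section{Proof of main theorem}

The parity of $m$ enters through the following lemma:

\begin{lemma}\label{lem:parity}
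Let $s\geq 1$ be an integer, $p=2s-m$ and $f\in\mathcal E_p$.
\begin{enumerate}
\item If $m$ is even, then $\Delta^sf$ is orthogonal to all spherical harmonics of degree at most $p$.
\item If $m$ is even and $\Delta^sf=0$, then $f$ is a polynomial.
\item If $m$ is odd and $\Delta^sf=0$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $f$ and $\Delta^sf$ are even, so we need only consider spherical harmonics $Y$ of even degree $\ell$. Applying \eqref{eq:green} $s$ times gives
$$\langle\Delta^sf,Y\rangle=\langle f,Y\rangle\prod_{j=1}^s(2j-m-\ell)(2j-2+k+\ell).$$
The factors $2j-2+k+\ell$ are positive, so the product vanishes exactly when $m$ is even and $\ell\leq p$. This proves (1). If $\Delta^sf=0$, then the expansion of $f$ contains only degrees for which the product vanishes. For odd $m$ there are none, which proves (3). For even $m$, homogeneity gives $f(\bx)=\sum_\ell|\bx|^{p-\ell}Y_\ell(\bx)$, where $Y_\ell$ is a spherical harmonic of even degree $\ell\leq p$. Each $p-\ell$ is even and non-negative, which proves (2).
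\end{proof}

Next we express separability in terms of the Minkowski functional:

\begin{proposition}\label{prop:finite}
Let $K$ be an origin-symmetric convex body with infinitely smooth boundary satisfying \eqref{eq:sep}. Then the functions
$$u_s:=\Delta^s\big(\|\cdot\|_K^{2s-m}\big)\in\mathcal E_{-m},\quad s=1,2,\ldots,$$
span a space of dimension at most $n$.
\end{proposition}

\begin{proof}
Let $W$ be the span of $a_1,\ldots,a_n$. Since $R$ is injective on $\mathcal E_{-m}$ by Theorem~\ref{thm:funk}, it suffices to show that $Ru_s\in W$. Note that $W$ is closed under pointwise limits and under integration with respect to a parameter. Indeed, there are a basis $(w_i)$ of $W$ and subspaces $H_j$ with $w_i(H_j)=\delta_{ij}$, and a function $w$ lies in $W$ if and only if $w=\sum_iw(H_i)w_i$.

Fix a non-zero smooth function $\varphi\geq 0$ with compact support in $(1,2)$ and put $F(\bx):=\varphi(\|\bx\|_K)$. Then $F$ is smooth and has compact support in $\R^d\setminus\{\boldsymbol 0\}$. Let $\psi(\by)=\psi_0(|\by|)$ be any smooth radial function on $\R^k$ supported in $\{|\by|<\varepsilon\}$, and put $\psi_H(\bx):=\psi_0(\dist(\bx,H^\perp))$. In orthonormal coordinates $\bx=(\by,\bz)\in H\oplus H^\perp$ this is simply $\psi_H(\bx)=\psi(\by)$. We have
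$$F(\bx)=-\int_{\|\bx\|_K}^\infty\varphi'(r)\dd r,\qquad\psi_H(\bx)=-\int_{\dist(\bx,H^\perp)}^\infty\psi_0'(t)\dd t,$$
and the set $\{\bx\in rK:\dist(\bx,H^\perp)\leq t\}$ has volume $r^dV_{K,H}(t/r)$. Hence Fubini's theorem yields
\begin{equation}\label{eq:fubini}
\int_{\R^d}F\psi_H\dd\bx=\int_1^2\int_0^\varepsilon\varphi'(r)\psi_0'(t)\,r^dV_{K,H}(t/r)\dd t\dd r.
\end{equation}
By \eqref{eq:sep}, this function of $H$ belongs to $W$.

The function $\Delta^s\psi$ is again radial and supported in $\{|\by|<\varepsilon\}$, and $(\Delta^s\psi)_H=\Delta^s(\psi_H)$. Using it in place of $\psi$ and integrating by parts, we see that $H\mapsto\int_{\R^d}(\Delta^sF)\psi_H\dd\bx$ belongs to $W$. Now take $\psi\geq 0$ with integral $1$ and let its support shrink to the origin. In the limit we find that $W$ contains the function
\begin{equation}\label{eq:limit}
H\mapsto\int_{H^\perp}\Delta^sF(\bz)\dd\bz=\int_{\Sph\cap H^\perp}\int_0^\infty r^{m-1}(\Delta^sF)(r\bt)\dd r\dd\bt.
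\end{equation}

It remains to compute the inner integral. For $\bx\neq\boldsymbol 0$, a change of variable gives
$$\int_0^\infty r^{m-2s-1}F(r\bx)\dd r=c_s\|\bx\|_K^{2s-m},\qquad c_s:=\int_1^2r^{m-2s-1}\varphi(r)\dd r>0.$$
Locally in $\bx$, the integrand on the left vanishes for $r$ outside a compact subset of $(0,\infty)$. We may thus apply $\Delta^s$ under the integral sign, obtaining
$$\int_0^\infty r^{m-1}(\Delta^sF)(r\bx)\dd r=c_su_s(\bx).$$
So the function \eqref{eq:limit} equals $c_sRu_s$, and $Ru_s\in W$.
\end{proof}

We can now deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $g:=\|\cdot\|_K$ and let $U$ be the span of the functions $u_s=\Delta^s(g^{2s-m})$. By Proposition~\ref{prop:finite}, $\dim U\leq n$. We treat the two parities of $m$ in turn.

\subsection{Recognizing the ellipsoid}

Let $m$ be even. Denote by $U_p$ the space of all elements of $U$ orthogonal to every spherical harmonic of degree at most $p$. These spaces decrease with $p$ and their intersection is $\{0\}$. As $U$ is finite-dimensional, $U_p=\{0\}$ for all large $p$. But $u_s\in U_{2s-m}$ by Lemma~\ref{lem:parity}(1). Hence for all large $s$ we have $u_s=0$, and $g^{2s-m}$ is a polynomial by Lemma~\ref{lem:parity}(2).

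In particular, $P:=g^{2q}$ and $Q:=g^{2q+2}$ are both polynomials for some integer $q\geq 1$. Since $Q^q=P^{q+1}$, the polynomial $P^q$ divides $Q^q$, and so $P$ divides $Q$ by unique factorization. Thus $g^2=Q/P$ is a polynomial. It is homogeneous of degree $2$ and positive away from the origin, so $K=\{g^2\leq 1\}$ is an ellipsoid.

\subsection{Recognizing the Euclidean ball}

Let $m$ be odd, $s\geq 1$ and $p=2s-m$. The $n+1$ functions
$$u_{s+i}=\Delta^s\big(\Delta^i(g^{p+2i})\big),\quad i=0,1,\ldots,n,$$
are linearly dependent. By Lemma~\ref{lem:parity}(3), $\Delta^s$ is injective on $\mathcal E_p$, so the functions $\Delta^i(g^{p+2i})\in\mathcal E_p$ are linearly dependent too. Put $h:=\log g$ and consider the operator
$$L_pf:=p^{-2}g^{-p}\Delta(g^pf)=|\nabla h|^2f+p^{-1}(2\nabla h\cdot\nabla f+f\Delta h)+p^{-2}\Delta f.$$
The first expression gives $L_p^i(g^{2i})=p^{-2i}g^{-p}\Delta^i(g^{p+2i})$. Hence there is a unit vector $\boldsymbol\gamma_s\in\R^{n+1}$ with
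$$\sum_{i=0}^n\gamma_{s,i}L_p^i(g^{2i})=0.$$
The second expression shows that, at each point, $L_p^i(g^{2i})$ is a polynomial in $p^{-1}$ with constant term $|\nabla h|^{2i}g^{2i}=|\nabla g|^{2i}$. Letting $s\to\infty$ along a subsequence on which $\boldsymbol\gamma_s$ converges to a unit vector $\boldsymbol\gamma$, we get
$$\sum_{i=0}^n\gamma_i|\nabla g|^{2i}=0.$$
Thus the continuous function $|\nabla g|$ takes finitely many values. Since $d\geq 2$, the sphere $\Sph$ is connected, and $|\nabla g|$ is constant on it.

At a point where the restriction of $g$ to $\Sph$ attains its maximum or its minimum, $\nabla g$ is radial, so $|\nabla g|=g$ there by homogeneity. The maximum and the minimum are therefore equal, and $K$ is a Euclidean ball.
\end{proof}

We end with two remarks on the hypotheses, neither of which is needed above.

\begin{remark}
The proof applies verbatim to any star body whose Minkowski functional is a positive element of $\mathcal E_1$. It also gives the infinitesimal version of the theorem noted at the end of \cite{YZ}, in which one assumes only that the Taylor coefficients of $V_{K,H}$ at $t=0$, as functions of $H$, lie in a finite-dimensional space $W$. To see this, take $\psi=\eta^{-k}\chi(\cdot/\eta)$, where $\chi\geq 0$ is a fixed smooth radial function of integral $1$ supported in the unit ball. The radial derivative of $\Delta^s\psi$ is $O(\eta^{-2s-k-1})$ and vanishes for $t>\eta$. So when \eqref{eq:fubini} is applied to $\Delta^s\psi$, replacing $V_{K,H}$ by its Taylor polynomial of degree $2s+k$ causes an error that tends to $0$ with $\eta$, for each $H$. The function \eqref{eq:limit} is then still a pointwise limit of elements of $W$.
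\end{remark}

\begin{remark}
For even $m$, the symmetry assumption cannot be dropped. If $\delta>0$ is small, then $\|\bx\|_K^2=|\bx|^2+\delta x_1|\bx|$ defines a smooth convex body $K$, close to the unit ball. It is not an ellipsoid, since for an ellipsoid with the origin in its interior the function $\|\bx\|_K-\|-\bx\|_K$ is linear, whereas here it equals $\sqrt{1+\delta x_1}-\sqrt{1-\delta x_1}$ on $\Sph$. Consider the quartic polynomial
$$G(\bx):=(1-\|\bx\|_K^2)(1-\|-\bx\|_K^2)=(1-|\bx|^2)^2-\delta^2x_1^2|\bx|^2.$$
For $\by\in H$ with $|\by|\leq 1/2$ and $\bt\in\Sph\cap H^\perp$, the roots $r_1,\ldots,r_4$ of $r\mapsto G(\by+r\bt)$, counted with multiplicity, correspond to the endpoints of the chords that the line $\by+\R\bt$ cuts from $K$ and $-K$. As $m$ is even, polar coordinates give
$$\mathcal H^m(K\cap(\by+H^\perp))+\mathcal H^m((-K)\cap(\by+H^\perp))=\frac1{2m}\int_{\Sph\cap H^\perp}(r_1^m+r_2^m+r_3^m+r_4^m)\dd\bt.$$
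The coefficient of $r^{4-j}$ in $G(\by+r\bt)$ has degree at most $j$ in $\by$, and the leading coefficient is $1-\delta^2\theta_1^2>0$. By Newton's identities, the right-hand side is a polynomial in $\by$ of degree at most $m$. Integrating over $|\by|\leq t\leq 1/2$ and using $V_{-K,H}=V_{K,H}$, we see that $V_{K,H}(t)$ is a polynomial in $t$ of degree at most $d$, with coefficients smooth in $H$. So $K$ satisfies \eqref{eq:sep}. In particular, the question in \cite[\S 2]{YZ}, which is posed without symmetry, has a negative answer in that generality.
\end{remark}

\end{document}
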